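\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Xs}{X^{\mathrm{2nd}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A coupling proof of $t^{1/3}$ shock fluctuations]{A coupling proof of the $t^{1/3}$ fluctuations at the Bernoulli shock of TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The totally asymmetric simple exclusion process (TASEP) forms a shock when it starts from Bernoulli measures whose density jumps upward at the origin. X.~Zhang found, by analysing Fredholm determinants, that two independent Baik--Rains variables appear on the scale $t^{1/3}$ once the Gaussian contribution of the initial condition is removed. We give a short coupling proof of this theorem and of its versions for particle positions and for the second class particle. The only input from integrable probability is the limit theorem for stationary TASEP. Independence follows from a law of large numbers, with no kernels, geodesics or KPZ tail bounds. The proof also gives the joint distributions at several times.
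\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Model and previous results}
This paper concerns the shock of the totally asymmetric simple exclusion process (TASEP). Each site of $\Z$ holds at most one particle, and a particle moves one step to the right at rate $1$ whenever that site is vacant. We refer to \cite{Lig99} for the construction and basic properties of the process.

Write $\eta_t(x)\in\{0,1\}$ for the occupation variables. Write $X_t(n)$ for the position of particle $n$, where labels increase to the left and $X_0(1)<0\le X_0(0)$. The height function is defined by
\begin{equation}\label{eq:height}
h(t,0)=2J_t,\qquad h(t,x)-h(t,x-1)=1-2\eta_t(x),
\end{equation}
where $J_t$ counts the jumps from $0$ to $1$ during $[0,t]$. Sites and labels that are not integers are rounded down.

Fix $0<\rho_-<\rho_+<1$. We take the $\eta_0(x)$ independent, with mean $\rho_-$ for $x\le0$ and mean $\rho_+$ for $x>0$. The jump in density persists and travels at speed $1-\rho_--\rho_+$. A second class particle marks its microscopic position \cite{FKS91,Lig99}. Ferrari and Fontes \cite{FF94} showed that on the scale $t^{1/2}$ this position is Gaussian and is determined by the initial condition. For the height function on that scale, see \cite{BC11}.

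With deterministic initial data the fluctuations at a shock have order $t^{1/3}$. They are described by two independent Tracy--Widom variables, one for each characteristic entering the shock \cite{FN15,FGN19,QR20,FN24}. Zhang \cite{Zha24} found the corresponding statement for Bernoulli data: after a random recentering, two independent Baik--Rains variables remain. His proof develops the TASEP kernel at general density, factors a Fredholm determinant asymptotically, and treats the factors by steepest descent and trace norm estimates.

There is also a probabilistic approach to independence, due to Ferrari and Nejjar \cite{FN15,FN24}. They write the height as a minimum of two heights and move the observation point back along the two characteristics, using slow decorrelation \cite{Fer08,CFP12}. They then confine the two backwards geodesics to disjoint regions. In \cite{FN24} this last step uses a variational formula, the construction and ordering of backwards paths, control of their endpoints, and the localization estimate of \cite{BF22} for the step initial condition. Ferrari and Gernholt \cite{FG25} use such localization to decouple two coupled stationary TASEPs of different densities.

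\subsection{New results and methods}
We reprove Zhang's theorems without exact formulas and without localization. Our starting point is that $h=\min(h_-,h_+)$ for two \emph{stationary} height functions $h_\pm$. At a fixed time each of them is a random walk in space. The random recentering moves the observation point by only about $t^{1/2}$, so Kolmogorov's inequality disposes of it and no conditioning is needed.

The main point is the independence of $h_-$ and $h_+$. We resample all the randomness to the right of the shock line, which turns $h_-$ into another stationary height function $g_-$. We then truncate both $h_-$ and $g_-$ by a lowered copy of $h_+$. The truncated functions agree along the shock line and obey the same dynamics to its left, so they agree everywhere to its left. By the law of large numbers, the truncation is inactive at distance $o(t)$ from the line. This argument, Proposition \ref{prop:screen}, replaces the factorization of \cite{Zha24} and the localization of \cite{FN24,FG25}. We have not seen it elsewhere.

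The other ideas are borrowed. The statements and the recentering are Zhang's. The plan of splitting the height and moving along characteristics is that of Ferrari and Nejjar, and \eqref{eq:second} is a version of \cite[Theorem 2.1]{FN24}. The dynamics commutes with minima by Sepp\"al\"ainen's envelope property \cite{Sep99}. Building a shock from two coupled stationary systems goes back at least to \cite{FKS91}; see \cite{DS25} for the KPZ fixed point. Comparison with a stationary process of another density is also a familiar tool, for example in \cite{BCS06}.

The one substantial result we quote is the limit theorem for a single stationary TASEP (Theorem \ref{thm:stat}). It involves no shock, and \cite{Zha24} also uses it to identify the limit.

\subsection{Main results}
We use the constants
\begin{gather*}
\delta=\rho_+-\rho_-,\qquad v=1-\rho_--\rho_+,\qquad \overline h=v+2\rho_-\rho_+,\\
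\chi_\pm=\rho_\pm(1-\rho_\pm),\qquad c_\pm=1-2\rho_\pm=v\mp\delta .
\end{gather*}
Here $v$ is the speed of the shock and $c_\pm$ are the characteristic speeds. For comparison we recall the Gaussian limit, which is not used below.

\begin{theorem}[\cite{BC11}]
Let $G$ be the standard normal distribution function. For $s\in\R$,
\[
\lim_{T\to\infty}\Pb\big(h(T,vT)\ge\overline hT-2s(\delta T)^{1/2}\big)=G(\chi_-^{-1/2}s)\,G(\chi_+^{-1/2}s).
\]
\end{theorem}

The characteristics that meet the shock at time $T$ start at $\pm\delta T$. The two Gaussians come from the excess numbers of particles between these points and the origin,
\[
N_r=\sum_{0\le x<\delta T}\eta_0(x)-\rho_+\delta T,\qquad
N_l=\sum_{-\delta T\le x<0}\eta_0(x)-\rho_-\delta T .
\]
For $\tau\in\R$, define an observation time, a position and a height by
\[
t_\tau=T+\tau T^{2/3},\qquad
Z_\tau=vt_\tau-\frac{N_r+N_l}{\delta},\qquad
H_\tau=\overline h\,t_\tau-\frac{c_-N_r+c_+N_l}{\delta},
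\]
and put $w_\pm=w_\pm(\tau)=\pm\delta\tau/(2\chi_\pm^{1/3})$. Let $F_w$ be the Baik--Rains distribution function with parameter $w$, normalized as in Theorem \ref{thm:stat}.

\begin{theorem}\label{thm:main}
For all $\tau,s\in\R$,
\[
\lim_{T\to\infty}\Pb\big(h(t_\tau,Z_\tau)\ge H_\tau-2sT^{1/3}\big)
=F_{w_-}(\chi_-^{-2/3}s)\,F_{w_+}(\chi_+^{-2/3}s).
\]
\end{theorem}

In terms of particle positions this reads as follows.

\begin{corollary}\label{cor:particle}
Let $\tau,s\in\R$ and $n=\rho_-\rho_+t_\tau+(\rho_-N_r+\rho_+N_l)/\delta-sT^{1/3}$. Then
\[
\lim_{T\to\infty}\Pb\big(X_{t_\tau}(n)\ge Z_\tau\big)
=F_{w_-}(\chi_-^{-2/3}s)\,F_{w_+}(\chi_+^{-2/3}s).
\]
\end{corollary}

Theorem \ref{thm:main} is the one-point case of a process limit. Let $\cA_-,\cA_+$ be independent $\mathrm{Airy}_{\mathrm{stat}}$ processes, and set
\[
\cB_\pm(\tau)=\chi_\pm^{2/3}\cA_\pm(w_\pm(\tau)).
\]

\begin{theorem}\label{thm:process}
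As $T\to\infty$, in the sense of finite-dimensional distributions in $\tau$,
\[
\frac{H_\tau-h(t_\tau,Z_\tau)}{2T^{1/3}}\ \longrightarrow\ \max\{\cB_-(\tau),\cB_+(\tau)\}.
\]
\end{theorem}

Finally, replace the content of the origin at time $0$ by a second class particle, and let $\Xs(t)$ be its position at time $t$.

\begin{theorem}\label{thm:second}
As $T\to\infty$, in the sense of finite-dimensional distributions in $\tau$,
\[
\frac{\Xs(t_\tau)-Z_\tau}{T^{1/3}}\ \longrightarrow\ \frac{\cB_-(\tau)-\cB_+(\tau)}{\delta}.
\]
In particular, $\Pb(\Xs(t_\tau)\ge Z_\tau+sT^{1/3})\to\Pb(\cB_-(\tau)-\cB_+(\tau)\ge\delta s)$ for all $\tau,s\in\R$.
\end{theorem}

\begin{remark}
Take $T=\varepsilon^{-3/2}\mathbf t$, $\tau=\mathbf t^{-2/3}\mathbf x$ and $s=\mathbf t^{-1/3}\mathbf s$. The one-point statements above then become Theorems 1.2, 1.4, 1.6 and Corollaries 1.3, 1.5 of \cite{Zha24}, with two corrections to the printed constants.

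First, the arguments of $F_{w_\pm}$ in \cite{Zha24} carry extra factors $1-2\rho_\pm$. These cannot be right. For $\rho_-<1/2<\rho_+$ the printed limit is positive at $s=0$ and tends to $0$ as $s\to\infty$, although the probabilities are nondecreasing in $s$. The factors come from a change of sign between the functions $f_3$ and $F_1$ in the appendix of that paper.

Second, \cite[Theorem 1.6]{Zha24} has $2\delta s$ where we have $\delta s$. The constant $2\delta$ is taken from \cite{FN24}, whose limit processes correspond to $2\cB_\pm$ rather than $\cB_\pm$.
\end{remark}

\subsection{Outline}
Section \ref{sec:height} collects the facts about height functions that we need. In Section \ref{sec:split} we split $h$ into two stationary pieces and compare them with independent ones. In Section \ref{sec:conv} we find their joint limit and deduce Theorems \ref{thm:main} and \ref{thm:process} and Corollary \ref{cor:particle}. Section \ref{sec:second} proves Theorem \ref{thm:second}.

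We write $Y=O_P(a)$ if $Y/a$ is tight as $T\to\infty$, and $Y=o_P(a)$ if $Y/a\to0$ in probability. The minimum of $a$ and $b$ is denoted by $a\wedge b$.

\section{TASEP height function}\label{sec:height}

\subsection{The dynamics}
Let $\omega\subset(0,\infty)\times\Z$ be the set of rings of independent rate one Poisson clocks, one at each site. Consider functions $f:[0,\infty)\times\Z\to\R$ that are right-continuous step functions of time. We say that $f$ \emph{follows $\omega$ at} $(t,x)$, where $t>0$, if
\begin{equation}\label{eq:rule}
f(t,x)=
\begin{cases}
1+\min\{f(t-,x-1),\,f(t-,x+1)\},&(t,x)\in\omega,\\
f(t-,x),&(t,x)\notin\omega.
\end{cases}
\end{equation}
Almost surely, for every $T$, there are sites arbitrarily far out in both directions whose clocks are silent during $[0,T]$. Between two such sites the rings can be processed one at a time. So each initial function has a unique extension that follows $\omega$ everywhere.

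If the increments of $f$ are $\pm1$, a ring at $x$ raises a local minimum at $x$ by $2$ and otherwise does nothing. Thus \eqref{eq:rule} is the evolution of the height function \eqref{eq:height}. Using one $\omega$ for several initial conditions is the basic coupling. The next lemma holds pathwise.

\begin{lemma}\label{lem:rule}
\textup{(i)} If $f$ and $g$ follow $\omega$ at a point, then so do $f\wedge g$ and $f+a$ for every $a\in\R$. If they follow $\omega$ everywhere and $f\le g$ at time $0$, then $f\le g$ at all times.

\textup{(ii)} Let $f$ and $g$ follow $\omega$ at all points with $x<vt$. Suppose that they agree at $(0,x)$ for all $x\le0$, and on the strip
\[
S=\{(t,x)\in[0,T]\times\Z:\ |x-vt|\le1\}.
\]
Then they agree whenever $t\le T$ and $x\le vt$. The same holds with left and right exchanged.
\end{lemma}

\begin{proof}
(i) The first claim is immediate from \eqref{eq:rule}. The second follows by applying uniqueness to $f\wedge g$ and $f$.

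(ii) Take a site $x_0<-T$ that is silent during $[0,T]$, and let
\[
D=\{(t,x)\in[0,T]\times\Z:\ x_0\le x\le vt+1\}.
\]
Suppose that $f\ne g$ somewhere in $D$. The set $D$ is closed and involves finitely many sites, so by right-continuity there is such a point $(t,x)$ with $t$ minimal. The hypotheses force $t>0$ and $x_0<x<vt-1$. Hence the sites $x-1,x,x+1$ lie in $D$ just before time $t$, and $f=g$ there. Now \eqref{eq:rule} gives $f(t,x)=g(t,x)$, a contradiction. Let $x_0\to-\infty$ to finish. The rule \eqref{eq:rule} is symmetric under reflection, which gives the last claim.
\end{proof}

\subsection{Stationary height functions}
Let $f$ be the height function of TASEP started from the Bernoulli product measure of density $\rho\in(0,1)$. We call $f$ a \emph{stationary height function}. With $\chi=\rho(1-\rho)$ and $c=1-2\rho$, its centered version is
\[
\mathring f(t,x)=f(t,x)-2\chi t-cx .
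\]
The Bernoulli measure is invariant under the dynamics and under translations. Therefore, for deterministic $t_0\ge0$ and $x_0\in\Z$,
\begin{equation}\label{eq:shift}
\mathring f(t_0+\cdot\,,x_0+\cdot)-\mathring f(t_0,x_0)\ \overset{d}{=}\ \mathring f .
\end{equation}
In particular, $\mathring f(t,\cdot)$ has independent, bounded, centered increments on $\Z$. By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:walk}
\sup_{|y|\le\ell}\big|\mathring f(t,x+y)-\mathring f(t,x)\big|=O_P(\ell^{1/2})
\end{equation}
for any deterministic $t$, $x$ and $\ell\ge1$, all of which may depend on $T$.

The one-point case of the following theorem is due to Ferrari and Spohn \cite{FS06}. The general case is due to Baik, Ferrari and P\'ech\'e \cite[Theorem 1.7]{BFP10}.

\begin{theorem}[\cite{FS06,BFP10}]\label{thm:stat}
As $t\to\infty$, in the sense of finite-dimensional distributions in $w\in\R$,
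\[
-\frac{\mathring f(t,\,ct+2w\chi^{1/3}t^{2/3})}{2\chi^{2/3}t^{1/3}}\ \longrightarrow\ \cA(w).
\]
The limit $\cA$, called the $\mathrm{Airy}_{\mathrm{stat}}$ process, does not depend on $\rho$. The distribution function of $\cA(w)$ is the continuous function $F_w$ of Baik and Rains \cite{BR00}.
\end{theorem}

We will not need the explicit formulas for these distributions. Our one-point statements use only the one-point case.

\begin{lemma}\label{lem:lln}
Let $\Lambda=[0,T]\times[-2T,2T]$. Then $\sup_\Lambda|\mathring f|=o_P(T)$.
\end{lemma}

\begin{proof}
Fix an integer $K\ge1$ and consider the finitely many points of $\Lambda$ whose coordinates are multiples of $T/K$. At each of them, \eqref{eq:walk} and Theorem \ref{thm:stat} give
\[
\mathring f(t,x)=\mathring f(t,ct)+O_P(T^{1/2})=O_P(T^{1/2}).
\]
The function $f$ is nondecreasing in $t$ and has increments $\pm1$ in $x$. So $\sup_\Lambda|\mathring f|$ exceeds the maximum over these points by at most $3T/K+1$. Since $K$ is arbitrary, the lemma follows.
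\end{proof}

\section{Splitting of the height function and asymptotic independence}\label{sec:split}

Let $U=(U_x)_{x\in\Z}$ be independent uniform variables on $[0,1]$, independent of $\omega$, and put $\eta_0^\pm(x)=\mathbf 1\{U_x<\rho_\pm\}$. We realize $\eta_0$ as $\eta_0^-$ on $x\le0$ and $\eta_0^+$ on $x>0$. Let $h,h_-,h_+$ be the height functions that start from $\eta_0,\eta_0^-,\eta_0^+$ and follow $\omega$. Then $h_\pm$ is stationary with density $\rho_\pm$.

Since $\eta_0^-\le\eta_0^+$, the difference $h_-(0,x)-h_+(0,x)$ is nondecreasing in $x$, and it vanishes at $x=0$. Hence $h=h_-\wedge h_+$ at time $0$. By Lemma \ref{lem:rule}(i) and uniqueness,
\begin{equation}\label{eq:min}
h=h_-\wedge h_+\qquad\text{at all times.}
\end{equation}

We now build an independent pair. Regard $U_x$ as attached to the point $(0,x)$, and cut space-time into $L=\{x\le vt\}$ and $R=\{x>vt\}$. Let $(\omega',U')$ be an independent copy of $(\omega,U)$.
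\begin{itemize}
\item Construct $g_-$ like $h_-$, using $(\omega,U)$ on $L$ and $(\omega',U')$ on $R$.
\item Construct $g_+$ like $h_+$, using $(\omega',U')$ on $L$ and $(\omega,U)$ on $R$.
\end{itemize}
The two glued environments are independent, and each has the law of $(\omega,U)$. So $g_-$ and $g_+$ are \emph{independent} stationary height functions of densities $\rho_-$ and $\rho_+$. By construction,
\begin{equation}\label{eq:initial}
g_\pm(0,x)=h_\pm(0,x)\qquad\text{for }\pm x\ge0 .
\end{equation}
Center each of the four functions according to its own density, and set
\[
m=1+\sup_\Lambda\,\max\{|\mathring h_-|,|\mathring h_+|,|\mathring g_-|,|\mathring g_+|\}.
\]
Lemma \ref{lem:lln} gives $m=o_P(T)$.

\begin{proposition}\label{prop:screen}
Let $T\ge1$. Almost surely, $h_\pm(t,x)=g_\pm(t,x)$ for all $(t,x)\in\Lambda$ with $x\in\Z$ and $\pm(x-vt)\ge2m/\delta$.
\end{proposition}

\begin{proof}
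We treat $h_-$ first. Since $\chi_+-\chi_-=\delta v$ and $c_+-c_-=-2\delta$, we have
\begin{equation}\label{eq:gap}
\big|h_+(t,x)-f(t,x)-2\delta(vt-x)\big|\le2m-2
\qquad\text{on $\Lambda$, for }f\in\{h_-,g_-\}.
\end{equation}
Put $b=h_+-2m$ and consider the two functions $h_-\wedge b$ and $g_-\wedge b$. By Lemma \ref{lem:rule}(i), both follow $\omega$ on $L$; the lemma is pathwise, so it does not matter that $m$ is random. By \eqref{eq:initial}, they agree at $(0,x)$ for $x\le0$. By \eqref{eq:gap}, both equal $b$ on the strip $S\subset\Lambda$. Lemma \ref{lem:rule}(ii) therefore gives
\[
h_-\wedge b=g_-\wedge b\qquad\text{for }t\le T,\ x\le vt .
\]
At a point of $\Lambda$ with $vt-x\ge2m/\delta$, \eqref{eq:gap} gives $h_+-h_->2m$, that is, $h_-<b$. Then $g_-\wedge b=h_-<b$, and so $g_-=h_-$.

For $h_+$, use $b=h_--2m$ and exchange left and right.
\end{proof}

\section{\texorpdfstring{Convergence of $h_-$ and $h_+$}{Convergence of h- and h+}}\label{sec:conv}

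\begin{proposition}\label{prop:conv}
There are processes $B^T_-,B^T_+$ such that $(B^T_-,B^T_+)\to(\cB_-,\cB_+)$ in finite-dimensional distributions and, for all fixed $\tau,y\in\R$,
\begin{equation}\label{eq:expansion}
\frac{h_\pm(t_\tau,Z_\tau+yT^{1/3})-H_\tau}{T^{1/3}}=c_\pm y-2B^T_\pm(\tau)+o_P(1).
\end{equation}
\end{proposition}

\begin{proof}
Since $m=o_P(T)$, there are constants $\kappa_T\to0$ with $\Pb(m>\kappa_TT)\to0$. Put $\theta=\max\{\kappa_T^{1/2}T,\,T^{3/4}\}$, so that
\[
T^{2/3}=o(\theta),\qquad \theta=o(T),\qquad m=o_P(\theta).
\]
Follow the two characteristics from $(t_\tau,vt_\tau)$ back to the time $T'=T-\theta$. They arrive at $x_\pm=vt_\tau-c_\pm(t_\tau-T')$. Because $v-c_\pm=\pm\delta$, we can write this in two ways:
\begin{equation}\label{eq:points}
x_\pm=vT'\pm\delta(\theta+\tau T^{2/3})=\pm\delta T+c_\pm T'+2w_\pm\chi_\pm^{1/3}T^{2/3}.
\end{equation}
Define
\[
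B^T_\pm(\tau)=-\frac{\mathring g_\pm(T',x_\pm)-\mathring g_\pm(0,\pm\delta T)}{2T^{1/3}} .
\]

\emph{The limit.} The processes $B^T_-$ and $B^T_+$ are independent, because $g_-$ and $g_+$ are. By \eqref{eq:shift} and \eqref{eq:points}, up to a bounded rounding error, the numerator has the law of
\[
\mathring g_\pm\big(T',\,c_\pm T'+2w_\pm\chi_\pm^{1/3}T^{2/3}\big)
\]
as a process in $\tau$. Replacing $T^{2/3}$ by $(T')^{2/3}$ moves the site by $o(T^{2/3})$, which by \eqref{eq:walk} changes the value by $o_P(T^{1/3})$. Since $T'/T\to1$, Theorem \ref{thm:stat} gives $(B^T_-,B^T_+)\to(\cB_-,\cB_+)$.

\emph{From $h_\pm$ to $g_\pm$.} We claim that
\begin{equation}\label{eq:chain}
\begin{split}
\mathring h_\pm(t_\tau,Z_\tau+yT^{1/3})
&=\mathring h_\pm(t_\tau,vt_\tau)+o_P(T^{1/3})\\
&=\mathring h_\pm(T',x_\pm)+o_P(T^{1/3})\\
&=\mathring g_\pm(T',x_\pm)+o_P(T^{1/3}).
\end{split}
\end{equation}
For the first line, $N_r$ and $N_l$ are $O_P(T^{1/2})$, so $|Z_\tau+yT^{1/3}-vt_\tau|\le T^{3/5}$ with probability tending to $1$. By \eqref{eq:walk} the error is $O_P(T^{3/10})$. As \eqref{eq:walk} bounds a supremum, the dependence between $Z_\tau$ and $h_\pm$ plays no role.

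For the second line, the two points lie on a line of speed $c_\pm$, and their times differ by $t_\tau-T'\sim\theta$. By \eqref{eq:shift} and Theorem \ref{thm:stat} with $w=0$, the error is $O_P(\theta^{1/3})$.

For the third line, $(T',x_\pm)\in\Lambda$ for large $T$, and $\pm(x_\pm-vT')\sim\delta\theta$ by \eqref{eq:points}. Since $m=o_P(\theta)$, Proposition \ref{prop:screen} shows that $h_\pm(T',x_\pm)=g_\pm(T',x_\pm)$ with probability tending to $1$.

\emph{The centering.} By \eqref{eq:height} and \eqref{eq:initial},
\[
\mathring g_+(0,\delta T)=-2N_r+O(1),\qquad \mathring g_-(0,-\delta T)=2N_l+O(1).
\]
Together with $2\chi_\pm+c_\pm v=\overline h$ and $c_--c_+=2\delta$, this gives, for both signs,
\[
H_\tau=2\chi_\pm t_\tau+c_\pm Z_\tau+\mathring g_\pm(0,\pm\delta T)+O(1).
\]
Hence
\[
h_\pm(t_\tau,Z_\tau+yT^{1/3})-H_\tau
=c_\pm yT^{1/3}+\mathring h_\pm(t_\tau,Z_\tau+yT^{1/3})-\mathring g_\pm(0,\pm\delta T)+O(1),
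\]
and \eqref{eq:expansion} follows from \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:process}]
By \eqref{eq:min}, and \eqref{eq:expansion} with $y=0$,
\[
\frac{H_\tau-h(t_\tau,Z_\tau)}{2T^{1/3}}=\max\{B^T_-(\tau),B^T_+(\tau)\}+o_P(1).
\]
This proves Theorem \ref{thm:process}. For fixed $\tau$ the limit has the continuous distribution function $s\mapsto F_{w_-}(\chi_-^{-2/3}s)F_{w_+}(\chi_+^{-2/3}s)$, which proves Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:particle}]
For $x\in\Z$ we have
\[
\max\{j:X_t(j)>x\}=\tfrac12\big(h(t,x)-x\big)-\eta_0(0).
\]
Indeed, the two sides agree at $(0,0)$, both increase by $1$ at a jump from $x$ to $x+1$, and both decrease by $\eta_t(x)$ on passing from $x-1$ to $x$. The choice of $n$ gives $Z_\tau+2n=H_\tau-2sT^{1/3}$. So, for an absolute constant $C$, the event $\{X_{t_\tau}(n)\ge Z_\tau\}$ lies between the two events
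\[
\{h(t_\tau,Z_\tau)\ge H_\tau-2sT^{1/3}\pm C\}.
\]
The corollary follows from Theorem \ref{thm:main} and the continuity of its limit in $s$.
\end{proof}

\section{The second class particle}\label{sec:second}

Take two copies of $\eta_0$. Empty the origin in the first, fill it in the second, and run both with the clocks $\omega$. At every time $t$ they differ at exactly one site, which is $\Xs(t)$ \cite{Lig99}. Their height functions $k$ and $\tilde k$ therefore have the following property: as a function of $x$, the difference $\tilde k-k$ drops by $2$ between $\Xs(t)-1$ and $\Xs(t)$, and is otherwise constant. Whether the origin is counted in $N_r$ is immaterial, since this changes $Z_\tau$ by at most $1/\delta$.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $k_-$ be the height function started from $\eta_0^-$ with the origin emptied. Let $k_+$ be the one started from $\eta_0^+$ with the origin filled. Both follow $\omega$. We have $|k_\pm-h_\pm|\le2$ at time $0$, and hence at all times by Lemma \ref{lem:rule}(i).

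At time $0$ the difference $k_--k_+$ is nondecreasing in $x$, equals $-2$ at $x=-1$, and equals $0$ at $x=0$. As in \eqref{eq:min}, it follows that
\[
k=k_-\wedge k_+,\qquad \tilde k=(k_-+2)\wedge k_+
\]
at time $0$, and so at all times. Since $k_--k_+$ is always even, $\tilde k-k=2\cdot\mathbf 1\{k_-<k_+\}$. Comparing this with the description of $\tilde k-k$ above, we obtain
\begin{equation}\label{eq:second}
\{\Xs(t)>x\}=\{k_+(t,x)-k_-(t,x)>0\}.
\end{equation}

Take $t=t_\tau$ and $x=Z_\tau+yT^{1/3}$. By \eqref{eq:expansion} and $|k_\pm-h_\pm|\le2$,
\[
\frac{k_+(t,x)-k_-(t,x)}{2T^{1/3}}=B^T_-(\tau)-B^T_+(\tau)-\delta y+o_P(1).
\]
The variables $\cB_-(\tau)$ and $\cB_+(\tau)$ are independent and have no atoms, so their difference has none. Hence, for any $(\tau_1,y_1),\dots,(\tau_q,y_q)$,
\[
\Pb\Big(\bigcap_{i=1}^q\big\{\Xs(t_{\tau_i})>Z_{\tau_i}+y_iT^{1/3}\big\}\Big)
\longrightarrow
\Pb\Big(\bigcap_{i=1}^q\big\{\cB_-(\tau_i)-\cB_+(\tau_i)>\delta y_i\big\}\Big).
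\]
This is the claimed convergence. The last assertion of the theorem follows because the limit has no atoms.
\end{proof}

\end{document}
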